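\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\h{\mathfrak h}
\newcommand\C{\mathbb C}
\newcommand\pr{\operatorname{pr}}
\newcommand\osp{\mathfrak{osp}}
\newcommand\pgl{\mathfrak{pgl}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\p{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Yamaguchi theorem for all basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every parabolic grading of every basic classical Lie superalgebra $\g$, we determine the Tanaka--Weisfeiler prolongation of the negative part and the exact order of the structure reduction needed to recover $\g$. Complete answers were known for $D(2,1;a)$, $G(3)$ and $F(4)$. We settle the special linear and orthosymplectic series in all ranks. The exceptions include infinite families with no classical counterpart, and gradings of $\osp(6|2)$ whose prolongations are $E(1|6)$ and $E(3|6)$.
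\end{abstract}
\maketitle

\section{The result}

We work over $\C$. Let $\g$ be one of
\[
\pgl(m|n)\ (m,n\ge1,\ m+n\ge3),\quad \osp(m|2n)\ (m,n\ge1),\quad D(2,1;a),\quad G(3),\quad F(4).
\]
Recall that $\pgl(m|n)\cong\fsl(m|n)$ for $m\ne n$. We use $\pgl(n|n)$ rather than $\mathfrak{psl}(n|n)$ so that the gradings are inner; the negative parts are the same. We always regard $\osp(2|2)$ as $\pgl(2|1)$, and $\osp(4|2)$ as $D(2,1;1)$.

Let $\h$ be a Cartan subalgebra and $\Pi$ any system of simple roots. An element $0\neq Z\in\h$ is \emph{$\Pi$-parabolic} if $\alpha(Z)\in\{0,1\}$ for all $\alpha\in\Pi$. It defines a grading $\g=\g_{-\nu}\oplus\dots\oplus\g_\nu$ of depth $\nu$, with negative part $\m$. The grading is \emph{contact} if $\m$ is a Heisenberg superalgebra with one-dimensional (even or odd) centre $\g_{-2}$.

The prolongation $P=\pr(\m)$ is the graded Lie superalgebra with $P_{<0}=\m$ in which $P_j$, for $j\ge0$, is the space of all degree $j$ derivations $\m\to P$ \cite{T}. For $k\ge-1$, the partial prolongation $P^k=\pr(\g_{\le k})$ is the largest graded $\m$-submodule of $P$ that equals $\g$ in degrees $\le k$. It is a subalgebra, $P^{-1}=P$, and $P^0=\pr(\m,\g_0)$. Define the \emph{order} of the grading by
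\[
o=\min\{k\ge-1:\ P^k=\g\}.
\]
Thus $o=-1$ means $\pr(\m)=\g$.

\subsection*{Previous results}
Yamaguchi \cite{Y} found all these prolongations for simple Lie algebras. For Lie superalgebras, all parabolic gradings have been treated in three cases.

Kruglikov and Llabr\'es \cite[Theorem 1]{KL} proved by computer that for $G(3)$ and $F(4)$ one has $o=0$ for the contact and depth one gradings, and $o=-1$ otherwise. Escofet, Kruglikov and The \cite[Theorem 1.1]{EKT} treated $D(2,1;a)$. Up to isomorphism and change of $a$ it has six parabolics, $\mathfrak p^{\rm I}_1,\mathfrak p^{\rm I}_{12},\mathfrak p^{\rm I}_{123},\mathfrak p^{\rm I}_2,\mathfrak p^{\rm I}_{23},\mathfrak p^{\rm IV}_{123}$, of orders $1,1,1,0,0,-1$.

For the infinite series, the results I know of concern special gradings. These include depth one \cite{LPS,AlS}, supertranslation algebras \cite{AS}, and maximal subalgebras of Weisfeiler-graded vectorial superalgebras \cite{Sh,CK,LS}. Several individual entries of the tables below, particularly for depth one and contact gradings, are known from this literature.

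\subsection*{Statement}
The new result is the complete classification for $\pgl(m|n)$ and $\osp(m|2n)$: all ranks, all Dynkin diagrams and all sets of crossed nodes. We encode their gradings by \emph{types}.

For $\pgl(V)$, the eigenvalues of $Z$ on $V$ decrease in steps of $1$. The type is the sequence $(V_1,\dots,V_r)$ of eigenspaces. Reversing the sequence, or changing all parities, gives an isomorphic grading, and we list types up to these operations.

For $\osp(V)$ with $V=\C^{m|2n}$, the eigenvalues are $w,w-1,\dots,-w$. The type is $(U_1,\dots,U_r;V_0)$, where the $U_i$ are the eigenspaces of the positive eigenvalues in decreasing order, and $V_0=\ker Z$. Either $V_0\ne0$ and $w=r$, or $V_0=0$, $w=r-\frac12$ and $U_r\ne 1|0$.

We write $p|q$ for a space of that superdimension, $*$ for any nonzero space, and $\dim$ for total dimension. The symbols $W$, $K$, $KO$ denote the superalgebras of all, contact, and odd contact polynomial vector fields.

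\begin{theorem}\label{main}
Consider any parabolic grading of $\g$.
\begin{enumerate}
\item If it appears in Table 1 or Table 2, then $\pr(\m)$ and $o$ are as listed.
\item If it is not listed and has depth one or is contact, then $o=0$, and $\pr(\m)$ consists of all, respectively all contact, polynomial vector fields.
\item In every other case $\pr(\m)=\g$.
\end{enumerate}
Moreover, if $\g\ne\pgl(2|2)$, then $P^k=\pr(\m)$ for all $k<o$, with two exceptions: for the types $(0|1,3|0;0)$ and $(0|1,1|0,2|0;0)$ of $\osp(6|2)$, one has $\pr(\m,\g_0)\cong E(1|6)$.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{l|l|l|l}
\g&\text{type}&\pr(\m)&o\\ \hline
\pgl(m|n)&(1|0,V_2),\ V_2\ne0|2&W(m-1|n)&1\\
&(1|0,V_2,V_3),\ V_2\ne0|1,\ \dim V_3\ge2&W(m-1|n)&0\\
&(1|0,0|1,V_3),\ \dim V_3\ge2&W(m-1|n)&1\\
&(1|0,0|1,*,*)&W(m-1|n)&0\\
\pgl(1|2)&(1|0,0|2)&W(0|2)=\g&-1\\
\pgl(2|1)&(1|0,0|1,1|0)&K(1|2)&2\\ \hline
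\osp(m|2n)&(0|1;*)&K(2n-1|m)&1\ \ (3\text{ for }\osp(1|2))\\
&(0|1,1|0;*)&K(2n-1|m)&1\ \ (2\text{ for }\osp(3|2))\\
&(1|1;*)&K(2n-1|m)&0\ \ (1\text{ for }\osp(3|2))\\
&(0|1,2|0;*),\ (0|1,1|0,1|0;*)&K(2n-1|m)&0\\
&(0|1,*;0),\ (0|1,1|0,*;0)&K(2n-1|m)&0\ \ (1\text{ for }\osp(6|2))\\
\osp(3|2)&(1|0,0|1;1|0)&K(1|3)&0\\ \hline
\osp(6|2)&(1|1,2|0;0)&E(1|6)&0\\
&(3|0;0|2),\ (2|0,1|0;0|2)&E(3|6)&1\\
&(3|0,0|1;0),\ (2|0,1|0,0|1;0)&E(3|6)&1\\
&(2|0,1|1;0)&E(3|6)&0\\
&(1|0,2|0;0|2),\ (1|0,1|0,1|0;0|2)&E(3|6)&0\\
&(1|0,2|0,0|1;0),\ (1|0,1|0,1|0,0|1;0)&E(3|6)&0\\ \hline
D(2,1;a)&\mathfrak p_1^{\rm I},\ \mathfrak p_{12}^{\rm I},\ \mathfrak p_{123}^{\rm I}&K(1|4)&1\\
&\mathfrak p_{23}^{\rm I}&K(1|4)&0
\end{array}
\]
\caption{The exceptions for $\g\ne\pgl(2|2)$. The algebra $\pr(\m)$ is graded by $Z$.}
\end{table}

\begin{table}[ht]
\[
\begin{array}{r|l|l|c||l|l}
&\text{type}&\pr(\m)&o&\text{weights for }Y_1&\text{weights for }Y_2\\ \hline
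1&(1|0,1|2)&W(1|2)&1&(1;1,1)&(0;0,1)\\
2&(2|0,0|2)&W(0|4)&2&(0;1,1)&(0;1,1)\\
3&(1|1,1|1)&W(2|2)&0&(1;0,1)&(1;0,1)\\
4&(1|0,1|0,0|2)&W(1|2)&3&(1;2,2)&(0;1,2)\\
5&(1|0,0|1,1|1)&W(1|2)&1&(2;1,2)&(1;0,2)\\
6&(1|0,1|1,0|1)&KO(2|3)&2&(1;1,2)&(1;1,2)\\
7&(1|0,0|2,1|0)&K(1|4)&2&(2;1,1)&(2;1,1)\\
8&(1|0,0|1,1|0,0|1)&KO(2|3)&2&(2;1,3)&(2;1,3)\\
9&(1|0,0|1,0|1,1|0)&K(1|4)&2&(3;1,2)&(3;1,2)\\
10&(1|0,1|0,0|1,0|1)&\pr(\C^{0|4},\mathfrak{co}(4))&4&(1;2,3)&(1;2,3)
\end{array}
\]
\caption{All gradings of $\pgl(2|2)$. The last two columns are used in \S3.}
\end{table}

The Spencer cohomology $H^1(\m,\g)$ vanishes in degrees $>o$, and it is nonzero in degree $o$ if $o\ge0$ (see \S2). So first order reductions always suffice, except for $\osp(1|2)$, $\osp(3|2)$, $\pgl(2|1)$ and $\pgl(2|2)$.

The last row of Table 1 corrects \cite[Table 2]{EKT}, where this prolongation is presented as a semidirect product. It is in fact the simple algebra $K(1|4)$.

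The theorem also yields geometric realizations in all ranks.

\begin{corollary}
If $o=-1$, then $\g$ is the full symmetry superalgebra of the canonical distribution on every nonempty connected open subset of the flag supermanifold of the grading. Every strongly regular distribution with symbol $\m$ on a connected supermanifold has symmetry superdimension at most that of $\g$. If $o=0$, both statements hold for distributions with a structure reduction to $\g_0$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{KST}, the even and odd symmetry dimensions are bounded by those of $\pr(\m)$, respectively $\pr(\m,\g_0)$. On the flag supermanifold, $\g$ acts faithfully by symmetries.
\end{proof}

\subsection*{Quoted results}
For $G(3)$ and $F(4)$, Theorem \ref{main} is the theorem of \cite{KL}. For $D(2,1;a)$ we use the list of parabolics in \cite{EKT}, and \cite[Proposition 3.2]{EKT}, which says that $P^1=\g$ for the contact grading.

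We use the standard facts that an abelian $\m$ prolongs to $W$, and a Heisenberg $\m$ to $K$ or $KO$. Two further facts \cite{Sh,CK} serve only to name algebras that arise in the proof.
\begin{itemize}
\item[(E1)] The degree one part of $K(1|6)$ is $t\,\C^6\oplus\Lambda_+\oplus\Lambda_-$, where $\Lambda_\pm$ are the simple summands of $\Lambda^3\C^6$. The partial prolongation of $K(1|6)_{\le0}\oplus t\,\C^6\oplus\Lambda_\pm$ is $E(1|6)$.
\item[(E2)] The prolongation of $\g_{-2}=\Lambda^2\C^3$, $\g_{-1}=\C^3\otimes\C^{0|2}$, $\g_0=\gl(3)\oplus\fsl(2)$ is $E(3|6)$.
\end{itemize}
Below, $S^j$ and $\Lambda^j$ are taken in the super sense, and multilinear identities are read with the sign rule.

\section{Comparing the prolongations of different gradings}

The idea is to characterize $P^k$ as a $\g$-module, so that prolongations for different gradings can be compared. Fix $\Pi$. All grading elements in this section are $\Pi$-parabolic. We write $P(Z)$, $P^k(Z)$, $\m^Z$, $\g^Z_j$ when the grading must be specified.

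Let $\n$ be the span of the negative root vectors, and $e_{-\theta}$ the lowest root vector. Every nonzero ideal of $\g$ contains all root vectors, and $\g^{\n}=\C e_{-\theta}$. For a weight module $N$, let $d_Z(N)$ be the infimum of the eigenvalues of $Z$ on $N$, with $d_Z(0)=\infty$.

An \emph{extension} is a weight $\g$-module $E\supset\g$, with weights in the root lattice, in which every nonzero submodule meets $\g$ nontrivially.

\begin{lemma}\label{univ}
\textup{(a)} $P^k(Z)$ is an extension, and $d_Z(P^k(Z)/\g)>k$. The algebra $\n$ acts locally nilpotently on it, with invariants $\C e_{-\theta}$. All its weights lie in $-\theta+\mathbb Z_{\ge0}\Pi$.

\textup{(b)} Every extension $E$ with $d_Z(E/\g)>k$ has a $\g$-module embedding into $P^k(Z)$ that is the identity on $\g$. If $E$ is a Lie superalgebra containing $\g$, with the adjoint action, the embedding is a homomorphism.
\end{lemma}

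\begin{proof}
In any extension, a vector $v$ of degree $\ge0$ killed by $\m$ is zero. Indeed, $U(\g)v=U(\g_{\ge0})v$ lies in degrees $\ge0$, so it meets $\g$ in the zero ideal. In particular $\g\subset P^k$.

(a) The inclusions $P_j\subset\operatorname{Hom}(\g_{-1},P_{j-1})$, $j\ge0$, show inductively that $P$ is a weight module with weights in the root lattice, and that $Z$ acts on $P_j$ by $j$. They also show that every nonzero submodule meets $\m$, and that $P^{\n}\subset\g$. For $v\in P_j$, the space $U(\n)v\subset P_{\le j}$ is finite-dimensional, and $\n$ lowers weights. So $\n$ acts locally nilpotently, and $U(\n)$ carries each nonzero weight vector to $e_{-\theta}$.

(b) Since $k\ge-1$, we have $E_{<0}=\m$. Define $\iota:E\to P$ by induction on the degree, starting from the identity on $\m$. For $v\in E_j$, $j\ge0$, the map $x\mapsto\iota(xv)$ is a cocycle $\m\to P$ of degree $j$. It therefore equals $x\mapsto[x,\iota v]$ for a unique $\iota v\in P_j$. The map $\iota$ is $\m$-equivariant and is the identity on $\g$. It is injective by the first paragraph. Its image lies in $P^k$ because $E_{\le k}=\g_{\le k}$.

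The map $c(y\otimes v)=\iota(yv)-[\iota y,\iota v]$ from $\g\otimes E$ to $P$ is $\m$-equivariant and preserves degrees. It vanishes in negative total degree, since there $y\in\m$ or $v\in\m$. As $P$ has no $\m$-invariants of degree $\ge0$, induction gives $c=0$. If $E$ is a Lie superalgebra, the same argument applies to $E\otimes E$.
\end{proof}

Call a nonzero $\n$-invariant weight vector of $P(Z)/\g$ \emph{singular}. Let $Y$ be another grading element. Local nilpotence gives, for every nonzero submodule $N\subset P(Z)/\g$,
\begin{equation}\label{min}
d_Y(N)=\min\{\mu(Y):\ \mu\text{ is the weight of a singular vector in }N\}.
\end{equation}
A singular vector of weight $\mu$ generates a submodule $L$ with $d_Y(L)=\mu(Y)$. Applying Lemma \ref{univ}(b) to the preimage of $L$ gives, for $j\ge-1$,
\begin{equation}\label{move}
\mu(Y)>j\quad\Longrightarrow\quad L\text{ embeds in }P^j(Y)/\g .
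\end{equation}

Put $H(Y)=(P(Y)/\g)^{\m^Y}$. Let $\Sigma^k=\Sigma^k(Y,Z)$ be the largest $\g_0^Y$-submodule of $H(Y)$ with $d_Z>k$.

\begin{lemma}\label{comp}
\textup{(a)} Every submodule $N\subset P(Y)/\g$ satisfies $d_Z(N)=d_Z(N\cap H(Y))$.

\textup{(b)} There is a largest submodule $N\subset P(Y)/\g$ with $N\cap H(Y)\subset\Sigma^k$. Its preimage $F(\Sigma^k)\subset P(Y)$ embeds in $P^k(Z)$. It equals $\g$ if and only if $\Sigma^k=0$, and it equals $P(Y)$ if $\Sigma^k=H(Y)$.

\textup{(c)} If $d_Y(P^k(Z)/\g)\ge0$, then $F(\Sigma^k)$ is a subalgebra of $P(Y)$ isomorphic to $P^k(Z)$.
\end{lemma}

\begin{proof}
Singular vectors lie in $H(Y)$, so (a) follows from \eqref{min}.

By (a), the module sought in (b) is the sum of all submodules with $d_Z>k$. Lemma \ref{univ}(b) gives the embedding. This module contains $U(\g)\Sigma^k=U(\g^Y_{>0})\Sigma^k$, and the remaining assertions of (b) follow.

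In (c), Lemma \ref{univ}(b) gives an injective homomorphism $P^k(Z)\to P(Y)$, whose image lies in $F(\Sigma^k)$. By (b) there is an embedding in the opposite direction. Both preserve $Z$-degrees, and the graded components of $P^k(Z)$ are finite-dimensional. So the image is all of $F(\Sigma^k)$.
\end{proof}

Taking $Y=Z$, we see that $P^k=\g$ exactly when $H(Z)$ vanishes in degrees $>k$. The sequence $0\to\g\to P\to P/\g\to0$ identifies $H(Z)$ with $H^1(\m,\g)_{\ge0}$. This proves the cohomological statement in \S1.

The key point is that the hypothesis of Lemma \ref{comp}(c) almost always holds when $Y$ is contact.

\begin{lemma}\label{contact}
Let $Y$ be contact and let $Z$ have depth $\nu$. If $\nu\ge2$ or $k\ge0$, then $d_Y(P^k(Z)/\g)\ge0$. Hence $P^k(Z)\cong F(\Sigma^k(Y,Z))$.
\end{lemma}

\begin{proof}
Let $v\in P^k(Z)$ be a weight vector of weight $\mu$ lifting a singular vector. Thus $v\notin\g$ and $[\n,v]\subset\g$. By \eqref{min} it suffices to show $\mu(Y)\ge0$.

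Suppose $\mu(Y)\le-2$. Since $v$ is not $\n$-invariant, $[e_{-\alpha},v]\ne0$ for some $\alpha\in\Pi$. This element of $\g$ has $Y$-degree $\le-2$, so it is a multiple of $e_{-\theta}$. Then $\mu(Z)=\alpha(Z)-\nu\le1-\nu\le k$, contradicting Lemma \ref{univ}(a).

Suppose $\mu(Y)=-1$. Then $\operatorname{ad}v$ maps $\g^Y_{-1}$ to $\g^Y_{-2}$. The bracket on $\g^Y_{-1}$ is nondegenerate, so $v-y$ commutes with $\m^Y$ for some $y\in\g^Y_{-1}$. Hence the nonzero space $U(\n)(v-y)=U(\n\cap\g_0^Y)(v-y)$ lies in $Y$-degree $-1$. But it contains a nonzero $\n$-invariant, and $e_{-\theta}$ has $Y$-degree $-2$.
\end{proof}

\section{The series $\pgl(V)$}

Choose a homogeneous basis $v_0,\dots,v_s$ of $V$ ordered compatibly with $(V_1,\dots,V_r)$. This fixes $\Pi$. Let $Y_1$ and $Y_2$ be the grading elements for the first and last nodes. Their sum is contact.

We have $P(Y_1)=W=\operatorname{Der}\C[x_1,\dots,x_s]$, where $x_a$ is the affine coordinate corresponding to $v_a$. Here $\g=W_{-1}\oplus W_0\oplus\langle x_aE\rangle$, with $E=\sum x_c\p_c$. If $v_a\in V_i$, then $x_a$ has $Z$-weight $i-1$. The same description applies to $Y_2$ after reversal. Call a nonzero field $x_ax_b\p_c$ \emph{pure} if $c\notin\{a,b\}$.

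\begin{lemma}\label{proj}
$H(Y_1)=W_1/\langle x_aE\rangle$. Its structure depends on the superdimension of the variables as follows.
\begin{enumerate}
\item For $0|2$ it is zero.
\item For $1|1$, with variables $t|\xi$, it is simple with basis $t^2\p_t$, $t^2\p_\xi$.
\item For $1|2$, with variables $t|\xi_1,\xi_2$, it has the submodules
\[
L_1=\langle\xi_1\xi_2\p_t\rangle,\qquad
L_5=\langle t^2\p_{\xi_1},\,t^2\p_{\xi_2},\,t\xi_1\p_{\xi_2},\,t\xi_2\p_{\xi_1},\,t(\xi_1\p_{\xi_1}-\xi_2\p_{\xi_2})\rangle .
\]
Every submodule lies in $L_1$ or contains $L_5$.
\item In all other cases, every nonzero submodule contains all pure fields.
\end{enumerate}
\end{lemma}

\begin{proof}
There are no invariants of degree $\ge3$, since $\g$ vanishes in degrees $\ge2$. Let $X\in W_2$ have pure parity and satisfy $[\p_a,X]=l_aE$ with $l_a$ linear. For $a\ne b$, the symmetry of second derivatives gives
\[
\gamma E=\pm l_a\p_b\pm l_b\p_a,\qquad\text{where }\gamma=\pm\p_bl_a\pm\p_al_b .
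\]
So $l_a=\pm\gamma x_b$ and $l_b=\pm\gamma x_a$, whence $\gamma\in\{0,\pm2\gamma\}$. Thus $\gamma=0$ and $X=0$. This proves the formula for $H(Y_1)$.

Statement (1) is a dimension count. In (2) the basis is clear, and there is no one-dimensional submodule because $E=[t\p_\xi,\xi\p_t]$ acts by $1$.

Let $s\ge3$. A weight vector of $W_1$ is either a multiple of a pure field or has the form $X=x_a\sum_c\lambda_cx_c\p_c$. If such an $X$ is not in $\g$, there are indices $b,c$ with $x_ax_b\ne0\neq x_ax_c$ and $\lambda_b\ne\lambda_c$. We may label them so that $c\ne a$. Then
\[
[x_b\p_c,X]=\pm(\lambda_c-\lambda_b)\,x_ax_b\p_c .
\]
So every nonzero submodule contains a pure field.

For fixed $c$, the pure fields in direction $\p_c$ span a simple module over the linear fields in the other variables. Also $[x_c\p_{c'},x_ax_b\p_c]=\pm x_ax_b\p_{c'}$ if $c,c'\notin\{a,b\}$. So we can pass from direction $c$ to direction $c'$ whenever the remaining variables have a nonzero quadratic monomial. This proves (4) if $s\ge4$, or if $s=3$ and at least two variables are even. For $0|3$, $H(Y_1)$ is a simple six-dimensional $\gl(3)$-module.

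For $1|2$, the index $c$ in the displayed bracket can always be chosen to belong to an odd variable. Hence a submodule not contained in $L_1$ contains the four pure fields of $L_5$, and so all of $L_5$. The fields $x_aE$ are divergence-free, and the kernel of the divergence on the nine-dimensional module $H(Y_1)$ is $L_1\oplus L_5$. The element $t\p_t$ has eigenvalue $-1$ on $L_1$, eigenvalues $1,2$ on $L_5$, and eigenvalues $0,\pm1$ on $W_0$. Therefore both summands are submodules.
\end{proof}

Let $d_i$ be the maximum of $d_Z$ over the nonzero submodules of $H(Y_i)$, and $-\infty$ if there are none. Suppose $r\ge3$ or $k\ge0$. By Lemma \ref{contact}, the weight of each singular vector of $P^k(Z)/\g$ satisfies
\begin{equation}\label{ends}
\mu(Y_1)\ge0\quad\text{or}\quad\mu(Y_2)\ge0 .
\end{equation}
If $\mu(Y_i)\ge0$, then $d_i>k$ by \eqref{move} and Lemma \ref{comp}(a). Conversely, $d_i>k$ implies $P^k(Z)\ne\g$ by Lemma \ref{comp}(b).

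If $r=2$, then $P$ consists of all polynomial vector fields on $\m$. It is larger than $\g$ except for the type $(1|0,0|2)$. This follows from Lemma \ref{proj} if some $V_i$ is a line, and from $\g_0\ne\gl(\m)$ otherwise. Apart from that one type, we conclude that
\begin{equation}\label{order}
o=\max(d_1,d_2,-1)\ \text{ if }r\ge3,\qquad o=\max(d_1,d_2,0)\ \text{ if }r=2 .
\end{equation}

\subsection*{The case $\dim V\ge4$, $V\ne2|2$}
Let $\beta$ be the least $Z$-weight of a nonzero quadratic monomial. The least $Z$-degree in $W_1$ is $\beta-r+1$. It is attained by a pure field, namely $x_1^2\p_s$ or $x_1x_2\p_s$. By Lemma \ref{proj}(4), every nonzero submodule of $H(Y_1)$ has $d_Z=d_1=\beta-r+1$. Moreover,
\[
\beta\le1\ \text{ if }\dim V_1\ge2,\qquad \beta=3\ \text{ if }V_1\oplus V_2=1|1,\qquad \beta=2\ \text{ otherwise}.
\]

For $r=2$, \eqref{order} gives $o=1$ if some $V_i$ is a line, and $o=0$ otherwise. In the first case $\g_0=\gl(\m)$, so $P^0=P$.

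For $r\ge3$, we have $d_1\ge0$ exactly when $(r,\beta)$ is $(3,2)$, $(3,3)$ or $(4,3)$, and then $d_1$ is $0$, $1$ or $0$. Since $V\ne2|2$, both $d_i$ are nonnegative only if $r=3$ and $V_1,V_3$ are lines. That grading is contact, and $d_1=d_2=0$.

In the remaining cases with $o\ge0$ we may assume $d_1\ge0>d_2$. Then only the first alternative in \eqref{ends} can occur. So Lemma \ref{comp}(c) applies with $Y=Y_1$, and gives $P^k\cong W$ for $k<d_1$. These are rows 2--4 of Table 1.

\subsection*{The case $\dim V=3$}
Lemma \ref{proj} settles the two types with $r=2$. The other two types are contact. For $(1|0,1|0,0|1)$, the weights of $t,\xi$ are $1,2$, so $d_1=0$, $d_2=-\infty$ and $o=0$. For $(1|0,0|1,1|0)$, the weights are $2,1$ at both ends, so $d_Z(H(Y_i))=d_i=2$ and $o=2$. In this last case \eqref{min}, \eqref{move} and \eqref{ends} give $d_Z(P/\g)\ge2$, so $P^k=P$ for $k<2$.

\subsection*{The case $V=2|2$}
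Table 2 lists the $Z$-weights $(\tau;a,b)$ of $(t;\xi_1,\xi_2)$ at both ends, with $a\le b$ and with $v_3$ taken odd when there is a choice. We have
\[
d_Z(L_1)=a+b-\tau,\qquad d_Z(L_5)=\tau+\min(\tau,a)-b .
\]
By Lemma \ref{proj}(3), $d_i$ is the larger of these two numbers. Now \eqref{order} gives all ten orders. Rows 1--3, 6 and 7 have depth one or are contact, so it remains to find $P$ in the other five rows.

In rows 8 and 9, consider the contact algebra $P(Y_1+Y_2)$. Its generating variables have $Z$-weights $3,2,2,1,1$, and the last two variables are odd. The degree of a monomial is its weight minus $3$. So the negative part has dimension $6=\dim\m$. Lemmas \ref{comp} and \ref{contact} give $P\cong P(Y_1+Y_2)$.

Let $\sigma$ be the weight of $L_1\subset H(Y_1)$. Up to sign, it is the sum of the two even weights of $V$ minus the sum of the two odd ones. So $L_1\subset H(Y_2)$ has weight $\pm\sigma$. In rows 4, 5 and 10 we have $\sigma(Z)>0$, and $d_Z(L_5)<0$ in $H(Y_2)$. By \eqref{move} and Lemma \ref{proj}(3), a singular vector of $P/\g$ with $\mu(Y_2)\ge0$ therefore has $\mu=\sigma$, and so $\mu(Y_1)=1$.

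In rows 4 and 5, Lemma \ref{comp}(c) thus applies with $Y=Y_1$. Since $d_Z(W_1)\ge0$ there, $P\cong W(1|2)$.

In row 10, $d_Z(L_5)<0$ at both ends, so all singular vectors have weight $\sigma$. This weight has degree $2$ in the grading $(2|0,0|2)$. By \eqref{min} and Lemma \ref{univ}(b), $P$ embeds in $\pr(\C^{0|4},\mathfrak{co}(4))$. The latter consists of the fields $X$ with $L_X\omega=f\omega$, where $\omega=\sum_{i=1}^4(d\xi_i)^2$. Since $\omega$ is not a zero divisor, $df\wedge\omega=0$ forces $f$ to be constant. So this algebra is spanned by the $15$ Hamiltonian fields and the Euler field. As $\dim\g=15$ and $P\ne\g$, the embedding is onto.

\section{The series $\osp(V)$}

Recall that $V\ne2|2,\ 4|2$. Choose a homogeneous eigenbasis $v_1,\dots,v_\ell$ of a maximal isotropic subspace, with weights $\epsilon_i$ satisfying $\epsilon_1(Z)\ge\dots\ge\epsilon_\ell(Z)\ge0$. Let $\Pi$ consist of the roots $\epsilon_i-\epsilon_{i+1}$ and one last root. That root is $\epsilon_\ell$ if $m$ is odd, $2\epsilon_\ell$ if $m$ is even and $v_\ell$ is odd, and $\epsilon_{\ell-1}+\epsilon_\ell$ otherwise.

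Then $Z$ is $\Pi$-parabolic for any such ordering. So are the elements $Y$ of type $(1|0;B)$, $(0|1;B)$ or $(2|0;B)$ defined by $v_1$, or by $v_1,v_2$, when these vectors have the indicated parities. We first compute $H(Y)$ for these three types.

\subsection{Three basic gradings}
For an orthosymplectic superspace $B$, let $T(B)$ be the $\osp(B)$-module of self-adjoint operators modulo scalars. Equivalently, it is $S^2B$ modulo the invariant element.

\begin{lemma}\label{T}
Let $B=p|2n$ with $n\ge1$ and $B\ne0|2$. Let $Z\ne0$ be an element of the Cartan subalgebra of $\osp(B)$ with real eigenvalues.
\begin{enumerate}
\item If $B\ne2|2$, every nonzero submodule of $T(B)$ has $d_Z<0$.
\item Let $B=2|2$. Suppose $Z$ has eigenvalues $\pm\lambda$ on even null vectors $e_\pm$ and $\pm\kappa$ on $B_{\bar1}$, where $\lambda,\kappa\ge0$. Then $R=\C e_+^2\oplus e_+B_{\bar1}$ is a submodule with $d_Z(R)=\lambda-\kappa$. Every other nonzero submodule has $d_Z<0$.
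\end{enumerate}
\end{lemma}

\begin{proof}
If $p\ne2$, then $\osp(B)$ is simple and its even part is semisimple. So $Z$ has trace zero on any submodule $N$. If $d_Z(N)\ge0$, then $Z$ acts trivially on $N$, and hence so does $\osp(B)$. But $T(B)$ has no invariants. Indeed, if $[x,A]$ is scalar for all $x\in\osp(B)$, then $x\mapsto[x,A]$ is a character of a perfect algebra. So it vanishes, and $A$ is scalar.

Let $p=2$. The $\mathfrak{so}(2)$-weight spaces of $T(B)$ are
\[
\C e_+^2,\qquad e_+B_{\bar1},\qquad B_{\bar1}B_{\bar1},\qquad e_-B_{\bar1},\qquad\C e_-^2 .
\]
For $y,y'\in B_{\bar1}$, the operator $e_\pm\wedge y$ acts, up to signs, by
\[
e_\pm\mapsto0,\qquad e_\mp\mapsto y,\qquad y'\mapsto(y,y')e_\pm .
\]
Hence $e_\pm^2$ and the simple $\mathfrak{sp}(2n)$-module $e_\pm B_{\bar1}$ generate each other. Also, any nonzero element of the middle space generates both $e_+B_{\bar1}$ and $e_-B_{\bar1}$.

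If $n\ge2$, take $y,y'$ independent and orthogonal. Then $e_\mp\wedge y$ maps $e_\pm y'$ to a nonzero multiple of $yy'$. So every nonzero submodule contains both spaces $e_\pm B_{\bar1}$, and (1) follows.

If $n=1$, the supertrace descends to $T(B)$. It is nonzero on the one-dimensional middle space and zero on $\osp(B)\cdot T(B)$. So $R$ is a submodule. Every other nonzero submodule contains $e_-B_{\bar1}$, on which $Z$ has the eigenvalue $-\lambda-\kappa<0$.
\end{proof}

\begin{lemma}\label{quad}
If $Y$ has type $(1|0;B)$, then $H(Y)\cong T(B)$, placed in degree $0$.
\end{lemma}

\begin{proof}
Here $\m=B$ and $\g_0=\osp(B)\oplus\C$, so the degree $0$ part is $\gl(B)/\g_0=T(B)$. It remains to show $P^0(Y)=\g$, which is the usual argument for Liouville's theorem.

Modulo $\g_1$, an element $A:B\to\g_0$ of the first prolongation takes values in $\osp(B)$. Then $(A(x)y,z)$ is symmetric in $x,y$ and skew in $y,z$, so it vanishes.

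An element of the second prolongation is a map $A:B\to\g_1\cong B$ with $[Ax,y]=[Ay,x]$. The component of this equation in $\osp(B)\cong\Lambda^2B$ is $Ax\wedge y+x\wedge Ay=0$. A nonzero odd vector $y$ is not a zero divisor in $\Lambda B$. Taking $x=y$ gives $Ay=0$, and then $Ax=0$ for all $x$.
\end{proof}

We shall use the following consequence twice.

\begin{lemma}\label{first}
Suppose $v_1$ is even, and let $Y_1$ be the corresponding element of type $(1|0;B)$. If $Z\ne Y_1$ is $\Pi$-parabolic, then every singular vector of $P(Z)/\g$ has $\mu(Y_1)=-1$.
\end{lemma}

\begin{proof}
Since $Y_1$ has depth one, $\mu(Y_1)\ge-1$ by Lemma \ref{univ}(a). Suppose $\mu(Y_1)\ge0$. Then \eqref{move} and Lemmas \ref{comp}(a) and \ref{quad} give a nonzero submodule of $T(B)$ with $d_Z\ge0$. Here $Z|_B\ne0$ and $B\ne0|2,\ 2|2$. This contradicts Lemma \ref{T}(1).
\end{proof}

\begin{lemma}\label{lie}
If $Y$ has type $(U;B)$ with $U=2|0$, then $H(Y)\cong\fsl(U)\otimes T(B)$, placed in degree $0$.
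\end{lemma}

\begin{proof}
The grading is contact, with $\g_{-1}=U^*\otimes B$. The degree $0$ part of $P(Y)$ is
\[
\C Y\oplus\osp(B)\oplus\bigl(\fsl(U)\otimes S^2B\bigr),
\]
which gives the stated quotient by $\g_0$.

Suppose $H(Y)$ has a nonzero component of positive degree. This component contains a singular vector, which has $Y_1$-degree $-1$ by Lemma \ref{first}. Write $P(Y)=\C[t,x,y]$, where the generating functions $x_a$ and $y_a$ span $v_1^*\otimes B$ and $v_2^*\otimes B$. The $Y_1$-degree of a monomial is its degree in $t,y$, minus $1$. So the singular vector is represented by a homogeneous $f\in\C[x]$ of degree $\ge3$.

We have $\g\cap\C[x]=\langle1,x_a,q\rangle$, where $q\in\fsl(U)$ is a nondegenerate quadratic form. The $y_a$ act on $\C[x]$ by partial derivatives, so $\p_af=c_aq$ for constants $c_a$. Hence $c_a\p_bq=\pm c_b\p_aq$ for $a\ne b$. The $\p_aq$ are independent and $\dim B\ge2$. So all $c_a$ vanish and $f=0$, a contradiction.
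\end{proof}

\begin{lemma}\label{cp}
Let $Y$ have type $(0|1;B)$, so that $P(Y)=K(2n-1|m)$. For $\osp(1|2)$, $H(Y)$ is a line in degree $3$. Otherwise $H(Y)\cong\Lambda^3B$ up to parity, placed in degree $1$. This module is simple unless $\g=\osp(6|2)$, where it is $\Lambda_+\oplus\Lambda_-$.
\end{lemma}

\begin{proof}
Use the standard realization
\[
P(Y)=\C[t,z],\qquad \g=\langle1,\ z_a,\ t,\ z_az_b,\ tz_a,\ t^2\rangle,
\]
where the $z_a$ span $B$ with reversed parity. The space $\g_{-2}$ acts by $\p_t$, and $\g_{-1}$ acts by the operators $D_a=\p_a+z^a\p_t$. Here $(z^a)$ is the dual basis for the Poisson form. That form is super skew, so $\sum z_az^a=0$.

In degree $1$, $H(Y)$ is the space of cubic polynomials in $z$, which is $\Lambda^3B$. It vanishes in degrees $\ge4$, since $\g$ vanishes in degrees $\ge3$.

In degree $2$, a representative is $f=tq+h$, with $q,h\in\C[z]$ of degrees $2,4$. The condition $D_af\in\g_1$ reads $z^aq+\p_ah=0$. Multiplying by $z_a$ and summing gives $h=0$, and then $z^aq=0$ for all $a$.

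In degree $3$, the condition $\p_tf\in\g_1$ gives $f=t^2q+h$, with $q,h$ of degrees $1,5$. Then $D_af\in\C t^2$ again says that $h=0$ and $z^aq=0$ for all $a$.

A nonzero $q$ is killed by all $z^a$ only if all the variables are odd and $q$ is the top monomial. This means $B=2|0$ in degree $2$, which is excluded, or $B=1|0$ in degree $3$.

It remains to decide when $\Lambda^3B$ is simple. For $n=1$ this is the classical statement about $\Lambda^3\C^m$ under $\mathfrak{so}(m)$. Let $n\ge2$, and let $p\ne0$ be any even linear form in the $z_a$. The quadratics $pz$, for linear $z$ with $\{p,z\}=0$, span the nilradical of a parabolic subalgebra of $\osp(B)$. So any nonzero submodule $N$ contains a cubic $f\ne0$ killed by all of them. From $\{p^2,f\}=0$ we get $\{p,f\}=0$, and then $\{z,f\}=0$ for all these $z$. Hence $f\in\C p^3$.

Thus $N$ contains $p^3$ for every even $p$. If $N$ were proper, the same would hold for its orthogonal complement under the invariant form on cubics. This is impossible, because cubes of dual variables pair nontrivially.
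\end{proof}

\subsection{Arbitrary gradings}
Let $Z$ have type $(U_1,\dots,U_r;V_0)$ and largest eigenvalue $w$.

\medskip
\noindent\textbf{Case 1: $U_1$ contains an odd vector.}
Take it as $v_1$, and let $Y$ be as in Lemma \ref{cp}. For $\osp(1|2)$ we have $Z=Y$, so $o=3$ and $P^2=P$. Assume now that $\g\ne\osp(1|2)$. Then
\[
d_Z(H(Y))=w-c,
\]
where $c$ is the largest eigenvalue of $Z$ on $\Lambda^3B$. To compute $c$, note that a nonzero superspace $X$ has $\Lambda^2X\ne0$ unless $X=1|0$, and $\Lambda^3X\ne0$ unless $X=1|0$ or $2|0$.

If $r\ge4$, then $U_2\wedge U_3\wedge U_4$ gives $c\ge3w-6>w$. If $r\ge2$ and $\dim U_1\ge2$, take one factor from $U_1\cap B$, one from $U_2$, and a third from $U_2$, $U_3$ or $V_0$. This gives $c\ge2w-1>w$. The remaining cases are as follows, where $U_1=0|1$ if $r\ge2$.
\[
\begin{array}{c|c|c|l}
r&V_0&w&c\\ \hline
1&0&1/2&\ge1/2\\
1&*&1&0\text{ if }U_1=0|1;\quad 1^\dagger\text{ if }U_1=1|1;\quad\ge2\text{ otherwise}\\
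2&0&3/2&3/2\quad(U_2=2|0\text{ would give }\osp(4|2))\\
2&*&2&1^\dagger\text{ if }U_2=1|0;\quad2\text{ if }U_2=2|0;\quad3\text{ otherwise}\\
3&0&5/2&5/2\text{ if }U_2=1|0;\quad\ge7/2\text{ otherwise}\\
3&*&3&3\text{ if }U_2=U_3=1|0;\quad\ge4\text{ otherwise}
\end{array}
\]
The entries $1^\dagger$ are replaced by $0$ if $V_0=1|0$, that is, for $\osp(3|2)$.

Suppose $\g\ne\osp(6|2)$, so that $H(Y)$ is simple. The first line has depth one. There Lemma \ref{contact} gives $P^0=\g$, while $P$ is infinite-dimensional, so $o=0$. All other gradings in Case 1 have depth $2w\ge2$, and Lemma \ref{contact} gives
\[
P^k\cong K(2n-1|m)\ \text{ for }k<w-c,\qquad P^k=\g\ \text{ for }k\ge w-c .
\]
This yields exactly the five rows of Table 1 labelled $\osp(m|2n)$.

For $\osp(6|2)$, let $\pm\lambda_i$ be the eigenvalues of $Z$ on $B=\C^6$, with $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. With a suitable labelling of the two summands,
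\[
d_Z(\Lambda_\pm)=w-\lambda_1-\lambda_2\pm\lambda_3 .
\]
If $V_0\ne0$, then $\lambda_3=0$, and the conclusion is the same as above. If $V_0=0$, then $\lambda_2=\lambda_3=\frac12$, and there are four types.
\begin{itemize}
\item For $(3|1;0)$ and $(1|1,2|0;0)$, the two values are $0$ and $-1$, so $o=0$. The first type has depth one. For the second, $P\cong F(\Lambda_+)$.
\item For $(0|1,3|0;0)$ and $(0|1,1|0,2|0;0)$, the values are $1$ and $0$. So $P\cong K(1|6)$, $P^0\cong F(\Lambda_+)$ and $P^1=\g$.
\end{itemize}
By definition, $F(\Lambda_+)$ is the largest $\g$-submodule of $K(1|6)$ with degree one part $\g_1^Y\oplus\Lambda_+$. This is the partial prolongation in (E1), so $F(\Lambda_+)=E(1|6)$.

\medskip
\noindent\textbf{Case 2: $U_1$ is purely even and $\dim U_1\ge2$.}
Since $V$ has odd vectors, $w\ge1$ and the depth is at least $2$. Let $Y$ be as in Lemma \ref{lie}, with $U=\langle v_1,v_2\rangle$. Then $Z$ acts trivially on $\fsl(U)$, and the submodules of $H(Y)$ are the $\fsl(U)\otimes N$ with $N$ a submodule of $T(B)$.

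If $Z|_B=0$, then $Z=Y$ is contact and $o=0$. Otherwise Lemmas \ref{contact} and \ref{T} give $P=\g$, unless $B=2|2$ and $\lambda\ge\kappa$. In that case $\g=\osp(6|2)$, and
\[
P^k\cong F(\fsl(U)\otimes R)\ \text{ for }k<\lambda-\kappa,\qquad P^k=\g\ \text{ for }k\ge\lambda-\kappa .
\]
The eigenvalues of $Z$ decrease in steps of $1$, so the possibilities are:
\[
\begin{array}{c|l|c}
(\lambda,\kappa)&\text{types}&o\\ \hline
(1,0)&(3|0;0|2),\quad(2|0,1|0;0|2)&1\\
(3/2,1/2)&(3|0,0|1;0),\quad(2|0,1|0,0|1;0)&1\\
(1/2,1/2)&(2|0,1|1;0)&0
\end{array}
\]
The algebra $F(\fsl(U)\otimes R)$ is the same in all five cases. For the type $(3|0;0|2)$ it is isomorphic to $\pr(\m,\g_0)$, which is $E(3|6)$ by (E2).

\medskip
\noindent\textbf{Case 3: $U_1=1|0$.}
If $r=1$, the depth is one and $o=0$ by Lemma \ref{quad}. Let $r\ge2$. Then $Z=Y_1+Z'$, where $Z'$ is $\Pi$-parabolic of type $(U_1\oplus U_2,U_3,\dots,U_r;V_0)$. We claim that
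\begin{equation}\label{shift}
P^k(Z)\cong P^{k+1}(Z')\qquad\text{for all }k\ge-1 .
\end{equation}
By Lemma \ref{first}, each singular vector of $P^k(Z)/\g$ has $\mu(Z')=\mu(Z)+1>k+1$. So $P^k(Z)$ embeds in $P^{k+1}(Z')$ by \eqref{min} and Lemma \ref{univ}(b). Conversely, all $Y_1$-degrees in $P^{k+1}(Z')$ are $\ge-1$. Hence $d_Z(P^{k+1}(Z')/\g)>k$, and there is an embedding in the other direction. Weight spaces are finite-dimensional, so \eqref{shift} follows.

Thus $P(Z)\ne\g$ exactly when $Z'$ has order $\ge1$. The first space in the type of $Z'$ has dimension $\ge2$. By Cases 1 and 2, the only such types of order $\ge1$ are $(1|1;1|0)$ and the four types of order $1$ in Case 2. Each has order exactly $1$, with $P^0$ equal to $K(1|3)$ and $E(3|6)$ respectively. Splitting $1|0$ off the first space gives the five types in Table 1 with $U_1=1|0$. By \eqref{shift} they have order $0$ and the stated prolongations.

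\section{The exceptional superalgebras}

For $G(3)$ and $F(4)$ the theorem is \cite[Theorem 1]{KL}. Let $\g=D(2,1;a)$. Take the simple system I of \cite{EKT}, in which $\alpha_1$ is odd and $\alpha_2,\alpha_3$ are even, and let $Y$ be the contact grading $\mathfrak p_1^{\rm I}$.

The algebra $P(Y)=K(1|4)$ agrees with $\g$ in degrees $\le0$, and its degree one part is the sum of two copies of $\g_1^Y$. Also $P^1(Y)=\g$ by \cite[Proposition 3.2]{EKT}. So $H(Y)\cong\g_1^Y$ is simple with lowest weight $\alpha_1$, and $d_Z(H(Y))=\alpha_1(Z)$.

By Lemma \ref{contact}, the gradings $\mathfrak p_1^{\rm I},\mathfrak p_{12}^{\rm I},\mathfrak p_{123}^{\rm I}$ have $P=P^0\cong K(1|4)$ and $o=1$. The grading $\mathfrak p_{23}^{\rm I}$ has $P\cong K(1|4)$ and $o=0$. The depth one grading $\mathfrak p_2^{\rm I}$ has $o=0$. Note also that all weights of $K(1|4)/\g$ lie in $\alpha_1+\mathbb Z_{\ge0}\Pi$, so $0$ is not a weight.

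There remains $\mathfrak p_{123}^{\rm IV}$. Here $Z=Z_1+Z_2+Z_3$, where the $Z_i$ are dual to the simple roots of system IV. Each $Z_i+Z_j$ with $i\neq j$ is equivalent to $\mathfrak p_{23}^{\rm I}$ \cite[Figure 1]{EKT}, and so has order $0$.

Suppose $P(Z)/\g$ has a singular vector, of weight $\mu$. By \eqref{move}, $\mu(Z_i+Z_j)\le0$ for all three pairs. The sum of these three numbers is $2\mu(Z)\ge0$, so $\mu=0$. By \eqref{move} again, $0$ is then a weight of $P(Z_1+Z_2)/\g\cong K(1|4)/\g$, a contradiction. Hence $P(Z)=\g$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
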